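\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title{Tight Bounds for Euclidean Tree Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many trees are needed so that every distance in a finite subset of $\R^d$ is preserved up to a factor $1+\eps$ by one of them? Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than [SoCG'24] showed that $O_d(\eps^{1-d}\log(1/\eps))$ trees suffice, and that $O_d(\eps^{(1-d)/2}\log(1/\eps))$ suffice if Steiner points are allowed. Each bound exceeds the known lower bound by a factor $\log(1/\eps)$.

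We close both gaps for every $d\ge2$. Without Steiner points the answer is $\Theta_d(\eps^{1-d})$, and it is attained by trees of maximum degree three. With Steiner points in $\R^d$, neither the previous upper bound nor the previous lower bound is tight. The answer is
\[
\Theta_d\Bigl(\eps^{(1-d)/2}\,\bigl(\log\tfrac1\eps\bigr)^{\frac{d+1}{2d}}\,\bigl(\log\log\tfrac1\eps\bigr)^{\frac{d-1}{2d}}\Bigr).
\]
\end{abstract}

\section{Introduction}

Let $X$ be a finite set in $\R^d$, where $d\ge2$ is fixed, and write $|pq|$ for Euclidean distance. A tree whose vertices are points of $\R^d$ takes its edge lengths from the ambient space, and $\dist_T$ denotes its path metric. A family of trees with vertex set $X$ is a \emph{tree cover with stretch $1+\eps$} if all $p,q\in X$ satisfy $\dist_T(p,q)\le(1+\eps)|pq|$ in some member $T$. In a \emph{Steiner tree cover} the trees may have further vertices, placed anywhere in $\R^d$. The number of trees governs the cost of the routing schemes and distance oracles that are built from a cover.

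The Dumbbell Theorem of Arya, Das, Mount, Salowe, and Smid~\cite{ADM95} provides $O_d(\eps^{-d}\log(1/\eps))$ trees. Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than~\cite{CCL24} lowered this to $O_d(\eps^{1-d}\log(1/\eps))$, with trees of maximum degree $11$, and to $O_d(\eps^{(1-d)/2}\log(1/\eps))$ with Steiner points. To our knowledge these are still the best upper bounds.

The known lower bounds come from spanners. Le and Solomon~\cite{LS22} found $n$-point sets in $\R^d$ on which every $(1+\eps)$-spanner has $\Omega_d(n\eps^{1-d})$ edges. The union of the trees in a cover is a spanner, so $\Omega_d(\eps^{1-d})$ trees are necessary. Lower bounds for Steiner spanners~\cite{LS22,BT22} likewise give $\Omega_d(\eps^{(1-d)/2})$ Steiner trees. A factor $\log(1/\eps)$ thus remained in both settings. La, Le, Solomon, Than, Vinayak, Yang, and Zhang~\cite{LLS26} explicitly asked whether it is necessary in the non-Steiner bound.

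\subsection{Short Survey of Related Bounds}

\paragraph{Doubling metrics.}
Bartal, Fandina, and Neiman~\cite{BFN22} extended the Dumbbell Theorem to doubling metrics. La et al.~\cite{LLS26} obtained constant degree in that setting. They also constructed metrics of doubling dimension $d$ in which every $(1+\eps)$-spanner has maximum degree $\Omega(\eps^{-d}\log(1/\eps))$. For covers of constant degree in doubling metrics, the logarithm is therefore unavoidable.

\paragraph{Euclidean metrics.}
The same logarithm appears in the $O_d(\eps^{1-d}\log(1/\eps))$ locality-sensitive orderings of Gao and Har-Peled~\cite{GH24}. Recent progress on Euclidean tree covers concerns large constant stretch. There two trees suffice in the plane~\cite{BKT26,LMSZ26}, and the exact answer in $\R^d$ is $d$ trees~\cite{CK26,CTX26}. Those results do not address the dependence on $\eps$.

\subsection{Main Results}

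Our first theorem removes the logarithm. Its bound is optimal up to a constant factor by~\cite{LS22}.

\begin{theorem}\label{thm:plain}
Let $d\ge2$ and $0<\eps<1/20$. Every finite subset of $\R^d$ has a tree cover with stretch $1+\eps$ that consists of $O_d(\eps^{1-d})$ trees, each of maximum degree at most three.
\end{theorem}

The degree is optimal too. In a path through a large integer grid, only $O(r)$ vertices lie within path distance $2r$ of a given one, while $\Omega(r^d)$ lie within Euclidean distance $r$. So no bounded number of paths forms a cover.

With Steiner points, part of the logarithm can be removed and the rest cannot.

\begin{theorem}\label{thm:steiner}
Let $d\ge2$ and $0<\eps<1/20$, and put
\[
N_d(\eps)=\eps^{(1-d)/2}\,\bigl(\log\tfrac1\eps\bigr)^{\frac{d+1}{2d}}\,\bigl(\log\log\tfrac1\eps\bigr)^{\frac{d-1}{2d}}.
\]
\begin{enumerate}
\item Every finite subset of $\R^d$ has a Steiner tree cover with stretch $1+\eps$ and $O_d(N_d(\eps))$ trees.
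\item There is a finite subset of $\R^d$ for which every Steiner tree cover with stretch $1+\eps$ has $\Omega_d(N_d(\eps))$ trees.
\end{enumerate}
\end{theorem}

In the plane, $N_2(\eps)=\eps^{-1/2}(\log\frac1\eps)^{3/4}(\log\log\frac1\eps)^{1/4}$.

Two limitations should be noted. The lower bound concerns Steiner points in $\R^d$, which is the model of~\cite{CCL24}; we do not prove it for abstract weighted trees that merely dominate the metric. Also, we optimize the number of trees and not the construction time, whose dependence on $\eps$ is worse than in~\cite{CCL24}.

\subsection{Technical Highlights}

Put $L=\log(1/\eps)$. The constructions of~\cite{BFN22,CCL24} let a tree work at only one out of every $L$ consecutive dyadic scales, and this is the source of the logarithm. We keep their quadtree-style reduction, but stop it at a \emph{band} of $\Theta(L)$ scales. The problem is then to share trees among the scales of one band.

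\paragraph{Without Steiner points.}
We divide the directions into $O(Q)$ cones of angle $\sqrt\eps$, where $Q=\eps^{(1-d)/2}$. For one cone, a single scale can require $Q$ trees. However, a point $p$ needs that many only if there are many points ahead of it at that scale. At larger scales those points act as \emph{relays}, through which the pairs starting near $p$ can be routed more cheaply. We show that the total demand on any one place, over all scales, is $O(Q)$. A greedy coloring then packs all scales into $O(Q)$ forests.

\paragraph{With Steiner points.}
The following informal calculation explains $N_d(\eps)$. Let a hub collect the points $x$ within distance $r$ in a cone of angle $\sqrt{\eps K}$. It can pass them on to the points $y$ within distance $r/K$ in the opposite cone. A tree made of such hubs covers about a $K^{-d}(\eps K)^{(d-1)/2}$ fraction of the pairs at distance $r$. The points $x$ can be used again $\log K$ scales later. The points $y$, a $K^{-d}$ fraction of all points, have been sent backwards and are lost for the rest of the band. One tree can thus work at about $\min(K^d,L/\log K)$ scales, and the best choice is $K^d\approx L/\log L$.

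The lower bound shows that no tree does better on a grid. For the upper bound, the obstacle is that a point may be needed in the role of $x$ in a tree where it has already played $y$. We pass such pairs to stages with larger $K$, whose costs decrease geometrically. Within a stage, forests are shared using the majority technique of Upfal and Wigderson~\cite{UW87}.

\subsection{Organization}

Section~\ref{sec:upper} contains the reduction and the two constructions. Section~\ref{sec:lower} proves the Steiner lower bound. From now on, all implicit constants depend only on $d$, logarithms are binary, $L=\log(1/\eps)$, and $\|\cdot\|$ is the maximum norm. We assume that $\eps$ is smaller than a suitable constant depending on $d$, which affects only the constants in the theorems.

\section{Optimal Tree Covers}\label{sec:upper}

In this section we assume that $\alpha:=\sqrt\eps$ is a power of two, and we aim for stretch $1+O(\eps)$. Decreasing $\eps$ by a constant factor then gives the stated results. A forest \emph{serves} a pair $p,q$ if it joins them by a path of length at most $(1+O(\eps))|pq|$. We allow distinct Steiner vertices to share a location, since an arbitrarily small perturbation separates them. Dyadic cubes are half-open.

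\subsection{Reduction to Band Covers}

\begin{lemma}[Chan~\cite{Cha98}; see also {\cite[Lemma~2.1]{CCL24}}]\label{lem:shift}
There is a set of $2\lceil d/2\rceil+1$ shift vectors in $[0,1)^d$ with the following property. For any distinct $p,q\in[0,1)^d$ there is a shift $\nu$ such that $p+\nu$ and $q+\nu$ lie in a common dyadic cube of side at most $(4\lceil d/2\rceil+2)|pq|$.
\end{lemma}

\begin{definition}
A \emph{band cover} of a finite set $Y\subset\R^d$ is a family of forests, each containing $Y$ among its vertices, such that
\begin{enumerate}
\item every pair $p,q\in Y$ with $64\le|pq|\le1/\alpha$ is served by one of the forests;
\item every path in every forest has $O(L)$ edges, each of length $O(1/\alpha)$.
\end{enumerate}
\end{definition}

The next lemma adapts the reduction in~\cite[Section~2.1]{CCL24}.

\begin{lemma}[Reduction to band covers]\label{lem:reduction}
Suppose that every $Y\subset\R^d$ with $|Y|\le\eps^{-3d}$ has a band cover with $N$ forests. Then every finite $X\subset\R^d$ has a Steiner tree cover with stretch $1+O(\eps)$ and $O(N)$ trees. If the forests have no Steiner vertices and have maximum degree at most three, then the same holds for the trees.
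\end{lemma}

\begin{proof}
Assume that $X\subset[0,1)^d$. Let $\Phi=1/(256\alpha)$, a power of two with $\Phi^{-2}=O(\eps)$. We build one tree for each shift $\nu$, each residue $j$ modulo $6$, and each index $i\le N$. A \emph{cell} is a dyadic cube of side $\Phi^{k+2}$ with $k\equiv j\pmod 6$, translated by $-\nu$. For each nonempty cell $C$ of side $\Phi^{k+2}$ we construct a tree $T_C$ containing $X\cap C$, of diameter at most $\Phi^{k+3}$. We start from cells so small that each holds one point, and stop when one cell holds all of $X$.

If $C$ has just one nonempty subcell of side $\Phi^{k-4}$, keep the tree of that subcell. Otherwise form $Y$ by choosing one point of $X$ from each nonempty subcell, so that $|Y|\le\Phi^{6d}\le\eps^{-3d}$. Take the $i$th forest of a fixed band cover of $Y$, with $\Phi^k/128$ as the unit of length, and discard components that miss $Y$. Join the remaining components in the pattern of a balanced binary tree, using edges between points of $Y$. In the resulting tree $F$, every path has $O(L^2)$ edges, each of length $O(\Phi^{k+2})$. To obtain $T_C$, replace each $y\in Y$ by the tree of its subcell, and attach the edges at $y$ to points of $X$ in that tree.

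A tree with $n$ vertices and maximum degree at most three can accept $3n-2(n-1)\ge3$ more edges without exceeding degree three. Hence both the joining and the replacement can preserve the degree bound.

Let $p,q\in X\cap C$ have representatives $p',q'\in Y$. The subcell trees have diameter at most $\Phi^{k-3}$, so
\[
\dist_{T_C}(p,q)\le\dist_F(p',q')+O(L^2\Phi^{k-3}).
\]
The same estimate applies to Steiner vertices. Thus $T_C$ has diameter $O(L^2\Phi^{k+2})$, which is at most $\Phi^{k+3}$.

Finally, let $p,q\in X$ satisfy $\Phi^k\le|pq|<\Phi^{k+1}$. By Lemma~\ref{lem:shift}, for some $\nu$ and $j$ they share a cell of side $\Phi^{k+2}$. Their representatives satisfy $|p'q'|=|pq|\pm O(\Phi^{k-4})$, which lies between $64$ and $1/\alpha$ units. For some $i$, the tree $F$ therefore serves $p',q'$. The additive error is $O(L^2\Phi^{k-3})=O(\eps|pq|)$.
\end{proof}

\subsection{Band Covers Without Steiner Points}\label{sec:plain}

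Theorem~\ref{thm:plain} follows from Lemma~\ref{lem:reduction} and the next lemma.

\begin{lemma}\label{lem:plain}
Every $Y\subset\R^d$ with $|Y|\le\eps^{-3d}$ has a band cover by $O(\eps^{1-d})$ forests with vertex set $Y$ and maximum degree at most three.
\end{lemma}

Put $Q=\alpha^{1-d}$. Choose $O(Q)$ unit vectors so that every direction is within angle $\alpha/2$ of one of them, and fix one such vector $\theta$. We serve the pairs whose direction is that close to $\theta$ with $O(Q)$ forests.

Give a point $p$ the coordinates $(u_p,z_p)$, where $u_p=\langle p,\theta\rangle$ and $z_p\in\R^{d-1}$ is the component of $p$ orthogonal to $\theta$, \emph{divided by $\alpha$}. In this subsection $\|\cdot\|$ refers to these coordinates, while $|pq|$ is still the true distance. A \emph{scale} is a power of two in $[1,1/\alpha]$. We call $(p,q)\in Y^2$ a \emph{pair of scale $r$} if
\[
16r\le u_q-u_p<32r\qquad\text{and}\qquad\|z_q-z_p\|\le u_q-u_p.
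\]
Every pair that we must serve has a scale.

The \emph{loss} of an edge $ab$ with $u_b\ge u_a$ is
\begin{equation}\label{eq:loss}
|ab|-(u_b-u_a)=O\Bigl(\min\Bigl\{\alpha\|z_b-z_a\|,\ \eps\,\frac{\|z_b-z_a\|^2}{u_b-u_a}\Bigr\}\Bigr).
\end{equation}
A path is \emph{$r$-good} if $u$ is nondecreasing along it and its total loss is $O(\eps r)$. An $r$-good path from $p$ to $q$ serves a pair $(p,q)$ of scale $r$.

A \emph{box} of scale $r$ is a dyadic cube of side $r$ in the coordinates $(u,z)$. A \emph{strip} of scale $r$ consists of all points whose $z$ lies in a given dyadic cube of side $\alpha r$. A box $A$ meets $Q$ strips of its own scale. Let $k(A)$ be the number of these strips that contain a point of $A\cap Y$.

The first claim is a variant of the degree reduction in~\cite[Section~4.2]{CCL24}.

\begin{claim}\label{clm:intree}
Let $Z\subseteq Y$ be a nonempty subset of a strip of scale $r$. There is a rooted binary tree on $Z$, of depth $O(L)$, in which every path to the root is $r$-good.
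\end{claim}

\begin{proof}
Take a point with the largest $u$ as the root, split the other points into two sets, and recurse. The splitting rule depends cyclically on the depth. Of the $d$ rules, $d-1$ bisect the current range of one coordinate of $z$, and the last splits the points into halves by cardinality. The depth is $O(1+\log|Z|)=O(L)$. An edge from a vertex of depth $j$ to its child changes $z$ by at most $2^{-\lfloor j/d\rfloor}\alpha r$. By~\eqref{eq:loss}, the losses along a path sum to $O(\alpha^2r)$.
\end{proof}

We call this tree an \emph{in-tree}. Symmetrically, there is an \emph{out-tree}, in which every path from the root is $r$-good.

\paragraph{Relays and types.}
For an integer $t\ge0$ define
\[
S_t(a,b)=(3-2^{-t})(u_b-u_a)-\|z_b-z_a\|.
\]
The following properties are immediate.
\begin{itemize}
\item[(S1)] Moving $a$ or $b$ by $\eta$ in the norm $\|\cdot\|$ changes $S_t(a,b)$ by at most $4\eta$.
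\item[(S2)] If $S_t(a,b)\ge3s>0$, then $u_b-u_a\ge s$ and $\|z_b-z_a\|\le3(u_b-u_a)$. Moreover, $S_{t'}(a,b)\ge3s+2^{-t-1}s$ for all $t'>t$.
\item[(S3)] A pair $(p,q)$ of scale $r$ has $S_t(p,q)\ge16r$.
\end{itemize}

\begin{definition}
Let $(p,q)$ be a pair of scale $r$, and let $t\ge3$. A box $R$ with center $c$ and scale $s=2^{-t}r\ge1$ is a \emph{$t$-relay} for $(p,q)$ if
\[
k(R)\ge2^{-t/8}Q,\qquad S_t(p,c)\ge3s,\qquad S_t(c,q)\ge3s.
\]
The \emph{type} of the pair is the largest $t$ for which it has a $t$-relay, or $0$ if it has no relay. For each pair of type $t>0$ we fix one $t$-relay, its \emph{witness}.
\end{definition}

By (S2), the center $c$ of a relay is within $\|\cdot\|$-distance $96r$ of both $p$ and $q$.

Group the pairs of scale $r$ according to the boxes $A\ni p$ and $B\ni q$ of scale $r$. Each group is a \emph{task} $(A,B)$. We serve a task by several \emph{pieces}. A piece is a forest on a subset of $Y$, with maximum degree at most three and $O(L)$ edges on every path, that lies within $\|\cdot\|$-distance $O(r)$ of $A$.

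\paragraph{Pieces of type $0$.}
Let $A_0$ and $B_0$ be the sets of first and second points of the task's pairs of type $0$. Build an in-tree on each nonempty intersection of $A_0$ with a strip of scale $r$, and an out-tree on each such intersection of $B_0$. Number the in-trees $1,2,\dots$ in the depth-first quadtree order of their strips, and do the same for the out-trees. The $n$th piece contains, for all $i,j$ with $i+j=n$, the $i$th in-tree, the $j$th out-tree, and an edge between their roots. That edge advances $u$ by at least $14r$ and changes $z$ by $O(r)$, so its loss is $O(\eps r)$. These pieces serve all the task's pairs of type $0$.

\paragraph{Pieces of positive type.}
A relay allows many strips to be connected in the same piece.

\begin{claim}\label{clm:relay}
For $t>0$, the pairs of type $t$ in a task can be served by $O(2^{-t/4}Q)$ pieces. Every vertex of these pieces is an endpoint of such a pair or lies in the witness of such a pair.
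\end{claim}

\begin{proof}
Let the task be $(A,B)$, of scale $r$, and put $s=2^{-t}r$. Let $\bar u$ be the mean of the $u$-coordinates of the centers of $A$ and $B$. Divide $z$-space into cubes of side $\sqrt{rs}$. Classify the witnesses by the cube in which their center lies, and by whether the center has $u\le\bar u$. There are $O(2^{t(d-1)/2})$ classes.

Fix a class, and let $R$ be a member whose center $c$ has $u_c$ closest to $\bar u$. Let $A_R$ and $B_R$ be the sets of first and second points of the pairs whose witness is in the class. We first check that for all $p\in A_R$, $a\in R$, and $q\in B_R$,
\begin{equation}\label{eq:relay}
u_p<u_a<u_q,\quad\text{and the edges $pa$ and $aq$ have loss $O(\eps r)$.}
\end{equation}
By symmetry assume $u_c\le\bar u$. Let $c'$ be the center of a witness in the class for a pair starting at $p$. By (S2) and the choice of $R$, the number $\Delta=u_c-u_p$ satisfies $\Delta\ge u_{c'}-u_p\ge s$, and $\|z_c-z_p\|\le3\Delta+\sqrt{rs}$. Hence $u_a-u_p\ge\Delta/2$ and $\|z_a-z_p\|\le4\Delta+\sqrt{rs}$. The loss of $pa$ is $O(\eps(\Delta+rs/\Delta))=O(\eps r)$. For the other edge, $u_q-u_a\ge6r$ and $\|z_q-z_a\|=O(r)$. This proves~\eqref{eq:relay}.

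Since $s\ge1\ge\alpha r$, the box $R$ meets exactly $g=2^{-t(d-1)}Q$ strips of scale $r$. Put $M=\lfloor2^{t(d-9/8)}/4\rfloor\ge1$. Then $R$ contains at least $2^{-t/8}Q\ge4Mg$ points of $Y$. Repeatedly remove $2M$ of them that lie in a common strip of scale $r$. Fewer than $2Mg$ points remain at the end, so we obtain at least $g$ disjoint sets. Turn each set into a \emph{switch}: build an in-tree on its $M$ points of smallest $u$, build an out-tree on the others, and join the two roots. Each of these two binary trees has $M+1$ vacant child positions.

Build in-trees on $A_R$ and out-trees on $B_R$, one for each occupied strip of scale $r$. On each side, divide the at most $Q$ trees into $b=\lceil Q/M\rceil$ \emph{bundles} of at most $M$ trees. A switch connects a bundle of in-trees to a bundle of out-trees as follows. Join the roots of the former to distinct vacant positions in the in-tree of the switch, and the roots of the latter to distinct vacant positions in its out-tree. By~\eqref{eq:relay} the result is a tree of maximum degree at most three, with an $r$-good path from every point of the first bundle to every point of the second.

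Split the $b^2$ pairs of bundles into $b$ perfect matchings, and split each matching into $\lceil b/g\rceil$ parts of size at most $g$. Each part gives one piece, in which different pairs of bundles use different switches. As $M\le Q$, we have $b=O(2^{-t(d-9/8)}Q)$ and $\lceil b/g\rceil=O(2^{t/8})$. Summing over the classes, the number of pieces is
\[
O\bigl(2^{t(d-1)/2}\cdot2^{-t(d-5/4)}Q\bigr)=O\bigl(2^{-t(2d-3)/4}Q\bigr)=O(2^{-t/4}Q).\qedhere
\]
\end{proof}

The next claim is where the logarithm disappears.

\begin{claim}\label{clm:load}
Let $\beta$ be a box of scale $\rho$. The number of pieces of scale at least $\rho$ that have a vertex in $\beta$ is $O(Q)$.
\end{claim}

\begin{proof}
At each scale $r\ge\rho$, only $O(1)$ tasks are close enough to $\beta$ to contribute.

\emph{Type $t>0$.} A pair of type $t$ can involve $\beta$ in three ways: its first point lies in $\beta$, its second point lies in $\beta$, or its witness meets $\beta$. We show that each way occurs at no more than $2t+8$ scales $r\ge\rho$. Otherwise, two pairs $(p_1,q_1)$ and $(p_2,q_2)$ of type $t$ involve $\beta$ in the same way and have scales
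\[
r_1\ge2^{2t+3}\rho,\qquad r_2\ge32r_1.
\]
Let their witnesses $R_1,R_2$ have centers $c_1,c_2$ and scales $s_1,s_2$. Note that $4\rho\le2^{-t-1}s_1$. Put $t'=t+\log(r_2/r_1)>t$. We show that $R_1$ is a $t'$-relay for $(p_2,q_2)$, contradicting the definition of type. Its scale is $2^{-t'}r_2$ and $k(R_1)\ge2^{-t'/8}Q$, so only the two conditions on $S_{t'}$ remain.

If $p_1,p_2\in\beta$, then $\|c_1-p_2\|\le97r_1$, and (S1)--(S3) give
\[
S_{t'}(p_2,c_1)\ge3s_1+2^{-t-1}s_1-4\rho\ge3s_1,\qquad
S_{t'}(c_1,q_2)\ge16r_2-388r_1\ge3s_1.
\]
The case $q_1,q_2\in\beta$ is symmetric. If both witnesses meet $\beta$, then $\|c_1-c_2\|\le s_2/2+s_1$. Both $S_{t'}(p_2,c_1)$ and $S_{t'}(c_1,q_2)$ are then at least $3s_2-4(s_2/2+s_1)\ge3s_1$, because $s_2\ge32s_1$.

By Claim~\ref{clm:relay}, the positive types contribute $\sum_tO(t\,2^{-t/4}Q)=O(Q)$ pieces.

\emph{Type $0$.} By symmetry it suffices to count the pieces that meet $\beta$ in an in-tree. Consider a task $(A,B)$ of scale $r\ge\rho$ with $A_0\cap\beta\ne\varnothing$. The strips of scale $r$ that meet $\beta$ are consecutive in the quadtree order, and there are $(\rho/r)^{d-1}Q$ of them. The task has at most $k(B)$ out-trees. So it contributes at most
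\[
(\rho/r)^{d-1}Q+k(B)
\]
pieces. The first term sums to $O(Q)$ over all scales.

For the second term, suppose that such a task, of scale $r_1$, has $k(B)\ge2^{-j}Q$ for an integer $j\ge0$. Let $(p_1,q_1)$ be one of its pairs with $p_1\in\beta$, and let $c$ be the center of $B$. Take any pair $(p_2,q_2)$ with $p_2\in\beta$ and scale $r_2=2^tr_1$, where $t\ge8j+5$. Then $\|c-p_2\|\le34r_1$, and (S1) and (S3) give
\[
S_t(p_2,c)\ge16r_1-4\rho-2r_1\ge3r_1,\qquad
S_t(c,q_2)\ge16r_2-136r_1\ge3r_1.
\]
Thus $B$ is a $t$-relay for $(p_2,q_2)$, and that pair does not have type $0$. It follows that contributing tasks with $k(B)\ge2^{-j}Q$ occur at no more than $8j+5$ scales. The terms $k(B)$ therefore sum to $\sum_{j\ge0}O((j+1)2^{-j}Q)=O(Q)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plain}]
For a fixed $\theta$, process the pieces in nonincreasing order of scale. A piece of scale $r$ lies in $O(1)$ boxes of scale $r$. By Claim~\ref{clm:load}, it shares a vertex with $O(Q)$ earlier pieces. Greedy coloring thus divides the pieces into $O(Q)$ families of vertex-disjoint pieces. Each family, together with the unused points as isolated vertices, is a forest with the required degree, path, and edge-length bounds. Over all $\theta$ we use $O(Q^2)=O(\eps^{1-d})$ forests.
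\end{proof}

\paragraph{Running Time.}
The construction above takes time polynomial in $|Y|$ and $1/\eps$. Lemma~\ref{lem:reduction} invokes it only for cells with two or more nonempty subcells. For $n=|X|$ there are $O(n)$ such cells, and they can be read from compressed quadtrees, computed in $O(n\log n)$ time as in~\cite{CCL24}. The cover of Theorem~\ref{thm:plain} is therefore built in time $O(n\log n)+n\eps^{-O(d)}$.

\subsection{Band Covers With Steiner Points}

The upper bound in Theorem~\ref{thm:steiner} follows from Lemma~\ref{lem:reduction} and the next lemma.

\begin{lemma}\label{lem:steiner}
Every finite $Y\subset\R^d$ has a band cover by $O(N_d(\eps))$ forests with Steiner vertices.
\end{lemma}

We need a combinatorial tool. It is a form of the majority scheme of Upfal and Wigderson~\cite{UW87}, and we include the proof.

\begin{lemma}\label{lem:share}
Let $a\ge0$ and $\mu\ge1$ be integers, and let $U$ be a set with $|U|\le2^a\mu$. Using $O((a+1)\mu)$ colors in total, one can assign to each $D\subseteq U$ with $|D|\le\mu$ pairwise disjoint color sets $\Gamma_D(w)$, $w\in D$, so that $\Gamma_D(w)\cap\Gamma_{D'}(w)\ne\varnothing$ whenever $w\in D\cap D'$.
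\end{lemma}

\begin{proof}
Take $s=3(a+4)$ disjoint palettes of $16\mu$ colors each. For each $w\in U$, form $\Gamma(w)$ by drawing one color from each palette, uniformly and independently. Fix a set of $k\le\mu$ elements and expose its $sk$ draws in turn. Each repeats an earlier draw with conditional probability at most $k/(16\mu)$. So at least $sk/3$ repeats occur with probability at most
\[
2^{sk}\Bigl(\frac{k}{16\mu}\Bigr)^{sk/3}=\Bigl(\frac{k}{2\mu}\Bigr)^{(a+4)k}.
\]
There are at most $(e2^a\mu/k)^k$ sets of size $k$, so the total failure probability is at most $\sum_{k\ge1}(e/16)^k<1$. Fix an outcome in which any $k\le\mu$ elements together receive at least $2sk/3$ colors. By Hall's theorem, for each $D$ there are disjoint sets $\Gamma_D(w)\subseteq\Gamma(w)$ of size $2s/3$. Any two such subsets of $\Gamma(w)$ intersect.
\end{proof}

At the cost of a factor $d$, consider only the pairs whose largest coordinate difference is in a given coordinate $u$. Write $z\in\R^{d-1}$ for the other coordinates, now without rescaling. Order each pair $(x,y)$ so that $u_x<u_y$. Its \emph{slope} is $(z_y-z_x)/(u_y-u_x)\in[-1,1]^{d-1}$, and its \emph{scale} is now the power of two $r$ with $r/8\le u_y-u_x<r/4$. The pairs to be served have $O(L)$ scales, all at most $8/\alpha$.

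Let $\Lambda$ be the power of two in $[L^5,2L^5)$. Divide the scales into $O(\log L)$ geometric progressions of ratio $\Lambda$, each with at most $m=\Theta(L/\log L)$ terms. Fix one progression $r_1<r_2<\cdots$, and call its indices \emph{levels}. Let $K_0$ be the least power of four with $K_0^d\ge m$, and put
\[
t^*=\lceil2\log m\rceil,\qquad K_t=4^tK_0,\qquad\alpha_t=\alpha\sqrt{K_t}\qquad(0\le t\le t^*).
\]
For small $\eps$, the number $K_0$ is large, $K_{t^*}\le\Lambda$, and $\alpha_{t^*}\le1$.

\paragraph{Stages, labels, and hubs.}
A \emph{stage} is a pair $(t,\sigma)$ with $\sigma\in\alpha_t\Z^{d-1}\cap[-2,2]^{d-1}$. Fix a stage and write $K=K_t$. Define
\[
\phi(u,z)=\Bigl(u,\frac{z-\sigma u}{\alpha_t}\Bigr),\qquad
\lambda(v)=\lfloor K\phi(v)\rfloor\bmod K\ \in(\Z/K\Z)^d,
\]
where the floor is taken in each coordinate. The \emph{level-$i$ label} of a point $p$ is $\lambda_i(p)=\lambda(p/r_i)$.

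Fix a label $w$. In $\phi$-coordinates, the points with level-$i$ label $w$ form cubes of side $r_i/K$ that repeat with period $r_i$. The \emph{hub} of such a cube is its center, moved back by $r_i/K$ in the first $\phi$-coordinate. The level-$i$ hubs form a translate of $r_i\Z^d$ in $\phi$-coordinates. Hence every point $p$ has a unique level-$i$ hub $\pi_i(p)$ with
\[
\phi(\pi_i(p))-\phi(p)\in r_i\cdot\bigl([\tfrac1{16},\tfrac{17}{16})\times[-\tfrac12,\tfrac12)^{d-1}\bigr).
\]

For $Z\subseteq Y$ we define a forest $F_w(Z)$ by assigning parents. If $p\in Z$ has label $w$ at some level, its parent is the hub of its cube at the highest such level. Otherwise its parent is $\pi_1(p)$. A level-$i$ hub $h$ that has a child gets the parent $\pi_{i+1}(h)$, unless $i$ is the top level. Every path has at most $2m$ edges, each of length $O(1/\alpha)$.

\begin{claim}\label{clm:hub}
Let $x,y\in Z$ form a pair of scale $r_i$ whose slope is within $\alpha_t/2$ of $\sigma$ in the maximum norm, and let $w=\lambda_i(y)$. Suppose that
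\begin{equation}\label{eq:free}
\lambda_j(x)\ne w\ \text{ for all }j,\qquad\lambda_j(y)\ne w\ \text{ for all }j>i.
\end{equation}
Then $F_w(Z)$ serves $(x,y)$.
\end{claim}

\begin{proof}
The parent of $y$ is the hub $h$ of its level-$i$ cube. The ancestors of $h_0=x$ are $h_j=\pi_j(h_{j-1})$. We have
\[
\phi(y)-\phi(x)\in r_i\cdot\bigl([\tfrac18,\tfrac14)\times[-\tfrac18,\tfrac18]^{d-1}\bigr).
\]
Moreover $\|\phi(y)-\phi(h)\|=O(r_i/K)$, and $\|\phi(h_{i-1})-\phi(x)\|=O(r_i/\Lambda)=O(r_i/K)$. Since $K$ is large, $h_i=h$.

Every edge of the path $x,h_1,\dots,h_i,y$ increases $u$ and has slope within $8\alpha_t$ of $\sigma$. Any two of its edges thus form an angle $O(\alpha_t)$. The edges other than $h_{i-1}h_i$ have total length $O(r_i/K)$. Projecting the path onto the direction of $h_{i-1}h_i$ shows that its length is at most $|xy|+O(\alpha_t^2r_i/K)=|xy|+O(\eps r_i)$.
\end{proof}

\paragraph{The forests of a stage.}
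Each $p\in Y$ receives a set $D(p)$ of labels. If $t=0$, it is the set of all $K_0^d\le4^dm$ labels. If $t>0$, put
\[
D(p)=\bigl\{\lambda(v):\ \phi(v-p/r_j)\text{ is within $\|\cdot\|$-distance $8/K$ of $\tfrac12\Z^d$ for some level $j$}\bigr\}.
\]
In both cases $D(p)$ contains all the labels $\lambda_j(p)$, and $|D(p)|\le\mu:=34^dm$.

There are $K_t^d\le4^{dt}\mu$ labels in all, so Lemma~\ref{lem:share} applies with $O((t+1)m)$ colors. For a color $c$, the sets
\[
Z_{w,c}=\{p\in Y:\ w\in D(p),\ c\in\Gamma_{D(p)}(w)\}
\]
are disjoint for different $w$. The forest of color $c$ is the disjoint union of the forests $F_w(Z_{w,c})$, together with the unused points of $Y$. If $w\in D(x)\cap D(y)$, then $x$ and $y$ lie in a common set $Z_{w,c}$. Since $\lambda_i(y)\in D(y)$, we obtain the following.

\begin{observation}\label{obs:stage}
A pair satisfying the scale and slope conditions of Claim~\ref{clm:hub} is served by a forest of the stage if $\lambda_i(y)\in D(x)$ and~\eqref{eq:free} holds.
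\end{observation}

Finally, for each level $i$ we add an \emph{extra copy} of every stage $(t^*,\sigma)$. It uses the same sets $Z_{w,c}$, but its forests $F_w$ are built with $r_i$ as the only level.

\begin{claim}\label{clm:escalate}
Every pair $(x,y)$ of scale $r_i$ is served in some stage or extra copy.
\end{claim}

\begin{proof}
Let $\sigma_t$ be a point of $\alpha_t\Z^{d-1}$ nearest to the slope of the pair, and let $\phi_t$ be the map of the stage $(t,\sigma_t)$. Call $t$ \emph{blocked} if, for some level $j$, the point $\phi_t(y/r_i-x/r_j)$ is within $2/K_t$ of $\Z^d$.

\emph{If $t$ is not blocked, then~\eqref{eq:free} holds in stage $(t,\sigma_t)$.} Indeed, $\lambda_j(x)=\lambda_i(y)$ would put $\phi_t(y/r_i-x/r_j)$ within $1/K_t$ of $\Z^d$. For $j>i$ we have $\|\phi_t((y-x)/r_j)\|\le1/\Lambda\le1/K_t$, so $\lambda_j(y)=\lambda_i(y)$ would put the same point within $2/K_t$ of $\Z^d$.

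\emph{If $t-1$ is blocked, then $\lambda_i(y)\in D(x)$ in stage $(t,\sigma_t)$.} The vector $n=(\sigma_{t-1}-\sigma_t)/\alpha_{t-1}$ is integral and has norm at most $3/2$, so $\|n\|\le1$. We have
\[
\phi_t\circ\phi_{t-1}^{-1}(u,\zeta)=\bigl(u,(\zeta+nu)/2\bigr).
\]
This linear map sends $\Z^d$ into $\frac12\Z^d$ and does not increase the maximum norm. Hence, for some $j$, the point $\phi_t(y/r_i-x/r_j)$ is within $2/K_{t-1}=8/K_t$ of $\frac12\Z^d$, as required.

If some $t\le t^*$ is not blocked, take the least one. Then Observation~\ref{obs:stage} applies; for $t=0$ recall that $D(x)$ contains every label. Otherwise $\lambda_i(y)\in D(x)$ in stage $(t^*,\sigma_{t^*})$. In the extra copy for level $i$, condition~\eqref{eq:free} says only that $\lambda_i(x)\ne\lambda_i(y)$. This holds because $(u_y-u_x)/r_i\in[1/8,1/4)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steiner}]
It remains to count the forests. For each $t$ there are $O(\alpha_t^{1-d})=O(2^{-t}\alpha_0^{1-d})$ stages. One progression therefore uses
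\[
O(\alpha_0^{1-d}m)\cdot\Bigl(\sum_{t\ge0}(t+1)2^{-t}+m(t^*+1)2^{-t^*}\Bigr)
=O\bigl(\eps^{(1-d)/2}\,m^{(d+1)/(2d)}\bigr)
\]
forests, since $\alpha_0=\Theta(\eps^{1/2}m^{1/(2d)})$. There are $O(\log L)$ progressions, and $m=\Theta(L/\log L)$. The total is $O(N_d(\eps))$.
\end{proof}

\section{Lower Bound for Steiner Tree Covers}\label{sec:lower}

In this section we prove the second part of Theorem~\ref{thm:steiner}. Put
\[
\delta=\eps^2,\qquad X=\delta\Z^d\cap[0,1]^d,\qquad\kappa=\frac{d-1}2,\qquad H=\Bigl(\frac L{\log L}\Bigr)^{1/d}.
\]
A \emph{scale} is now a power of two in $[\sqrt\eps,1/2]$. A pair $\{x,y\}\subset X$ has scale $r$ if $r/2<|xy|\le r$, and its \emph{weight} is then $(\delta/r)^d$. We ignore pairs that have no scale. Each scale carries weight $\Omega(|X|)$, so the total weight is $\Omega(L|X|)$. A tree $T$ \emph{covers} a pair if $\dist_T(x,y)\le(1+\eps)|xy|$.

\begin{lemma}\label{lem:lower}
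The pairs covered by one Steiner tree have total weight $O((\eps H)^\kappa|X|)$.
\end{lemma}

The lemma implies that a cover has $\Omega(L/(\eps H)^\kappa)=\Omega(N_d(\eps))$ trees, as claimed.

\subsection{Nearly Straight Paths}

The \emph{excess} of a path is its length minus the distance between its ends. A subpath has no more excess than the whole path. The \emph{defect} of a triple $(a,b,c)$ is $|ab|+|bc|-|ac|$. Three points in order along a path have defect at most the excess of the path.

\begin{observation}\label{obs:straight}
\leavevmode
\begin{enumerate}
\item If $(a,b,c)$ has defect at most $\eta$ and $a\ne b\ne c$, then the unit vectors along $b-a$ and $c-b$ are at distance at most $2\sqrt{\eta/\min(|ab|,|bc|)}$.
\item Let $\rho\ge\ell\ge\delta$ and $\eta\ge\delta$. Fix $a,b\in\R^d$ with $|ab|=\Omega(\ell)$. The number of $c\in X$ such that $|bc|=O(\rho)$ and $(a,b,c)$ has defect at most $\eta$ is $O((\rho/\delta)^d(\eta/\ell)^\kappa)$.
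\end{enumerate}
\end{observation}

\begin{proof}
If the unit vectors are at distance $\xi$, then
\[
|ab|\,|bc|\,\xi^2=(|ab|+|bc|)^2-|ac|^2\le2(|ab|+|bc|)\,\eta.
\]
This gives the first part. In the second part, $c$ is within $|bc|\,\xi=O(\rho\sqrt{\eta/\ell})$ of the line $ab$. So $c$ lies in a cylinder of length $O(\rho)$ and radius $O(\rho\sqrt{\eta/\ell})$. Both $\rho$ and $\rho\sqrt{\eta/\ell}$ are at least $\delta$, and a volume count gives the bound.
\end{proof}

Fix a Steiner tree $T$, drawn with straight edges. Root it, and attach an infinite straight ray at the root. For $x\in X$, let $\gamma_x(t)$ be the point reached after traveling distance $t$ from $x$ toward the root and then along the ray. The excess of this walk,
\[
e_x(t)=t-|x\,\gamma_x(t)|,
\]
is continuous and nondecreasing in $t$.

For a covered pair $\{x,y\}$ of scale $r$, let $\ell_x$ and $\ell_y$ be the tree distances from $x$ and $y$ to their lowest common ancestor. These are the \emph{legs} of the pair. The tree path from $x$ to $y$ has excess at most $\eps r$, so
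\[
e_x(\ell_x)\le\eps r,\qquad e_y(\ell_y)\le\eps r,\qquad r/2<\ell_x+\ell_y\le2r.
\]

\subsection{Two Ways to Count Covered Pairs}

The first count fixes the endpoint with the longer leg.

\begin{claim}\label{clm:x}
Fix $x$, a scale $r$, a number $K\in[8,2L^2]$, and an interval $I$ of length $|I|\ge r/K$. The covered pairs $\{x,y\}$ of scale $r$ with $\ell_y\le2r/K$ and $\ell_x\in I$ have weight $O\bigl((|I|/r)(\eps/K)^\kappa\bigr)$.
\end{claim}

\begin{proof}
These pairs have $\ell_x\ge r/4$. Cover $I\cap[r/4,2r]$ by $O(|I|K/r)$ intervals $[t,t+r/K]$ with $t\ge r/4$. If $\ell_x$ lies in one of them, then $b=\gamma_x(t)$ is on the path from $x$ to $y$. Moreover $|xb|=\Omega(r)$ and $|by|\le3r/K$. Apply Observation~\ref{obs:straight} with $\rho=\ell=r/K$ and $\eta=\eps r$. Each interval accounts for weight $O(K^{-d}(\eps K)^\kappa)=O(K^{-1}(\eps/K)^\kappa)$.
\end{proof}

Take $K=2L^2$ and $I=[0,2r]$, and sum over $x$ and $r$. The covered pairs with a leg of length at most $r/L^2$ have total weight
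\[
O\bigl(L(\eps/L^2)^\kappa|X|\bigr)=O(\eps^\kappa|X|).
\]
We discard them. From now on both legs exceed $r/L^2$, which is at least $100\eps$.

Define $\tau(x)=\sup\{t:e_x(t)\le\eps\}$, which may be infinite. This is how far the walk from $x$ stays nearly straight. Every remaining pair has $\ell_x\le\tau(x)$ and $\ell_y\le\tau(y)$. The two walks meet head-on, so one of them must stop being straight almost at once.

\begin{claim}\label{clm:turn}
Every remaining pair has $\tau(x)\le\ell_x+17\eps$ or $\tau(y)\le\ell_y+17\eps$.
\end{claim}

\begin{proof}
Suppose not. Let $h$ be the lowest common ancestor, and let $g$ be the point at tree distance $17\eps$ above it. The paths from $x$ to $g$, from $y$ to $g$, and from $x$ to $y$ all have excess at most $\eps$. In particular $|hx|,|hy|,|hg|\ge16\eps$. By Observation~\ref{obs:straight}, consecutive members of the sequence
\[
h-y,\qquad g-h,\qquad h-x,\qquad y-h
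\]
have unit vectors at distance at most $1/2$. But the first and last unit vectors are at distance $2$.
\end{proof}

Name the endpoints of each remaining pair so that
\begin{equation}\label{eq:turn}
\ell_y\le\tau(y)\le\ell_y+17\eps.
\end{equation}
The \emph{class} of the pair is the power of two $K$ with $r/K<\ell_y\le2r/K$. Thus $1\le K\le2L^2$. Since $r/K<\tau(y)\le4r/K$, \emph{the point $y$ and the class $K$ leave at most two choices for the scale $r$}. Our second count fixes $y$.

\begin{claim}\label{clm:y}
Fix $y$ and a scale $r$, and consider the remaining pairs $(x,y)$ of that scale.
\begin{enumerate}
\item Those of class $K$ have weight $O((\eps K)^\kappa)$.
\item Let $r/(2L^2)\le s\le r$ and $\eps r\le\eta\le s/2$. Those with $e_x(\ell_x+2s)\le\eta$ have weight $O((\eta/s)^\kappa)$.
\end{enumerate}
\end{claim}

\begin{proof}
For the first part, $b=\gamma_y(r/K)$ lies on the path from $y$ to $x$, and $|yb|=\Omega(r/K)$. Apply Observation~\ref{obs:straight} to the triples $(y,b,x)$, with $\rho=r$, $\ell=r/K$, and $\eta=\eps r$.

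For the second part, put $b=\gamma_y(\tau(y))$ and $a=\gamma_y(\tau(y)+s)$. These points do not depend on $x$. By~\eqref{eq:turn} and $17\eps\le s$, the walk $\gamma_x$ visits $b$ and then $a$ during the interval $[\ell_x,\ell_x+2s]$. Hence $(a,b,x)$ has defect at most $\eta$, while $|ab|\ge s-\eta\ge s/2$ and $|bx|=O(r)$. Apply Observation~\ref{obs:straight} with $\rho=r$ and $\ell=s$.
\end{proof}

\subsection{Summing over the Scales}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We divide the remaining pairs into three cases.

\emph{Case 1: $K\le H$.} By the first part of Claim~\ref{clm:y}, the weight for each $y$ is a geometric sum $\sum_{K\le H}O((\eps K)^\kappa)=O((\eps H)^\kappa)$.

\emph{Case 2: $K>H$ and $e_x(4r)\le\eps r\sqrt H$.} Apply the second part of Claim~\ref{clm:y} with $s=r$ and $\eta=\eps r\sqrt H$. There are $O(\log L)$ classes, so each $y$ has $O(\log L)$ possible scales. The weight for each $y$ is
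\[
O\bigl((\eps\sqrt H)^\kappa\log L\bigr)=O((\eps H)^\kappa).
\]

\emph{Case 3: $K>H$ and $e_x(4r)>\eps r\sqrt H$.} Since $H\ge8$, we have $\ell_x\ge r/4$. So $r$ is \emph{critical} for $x$, in the sense that
\[
e_x(r/4)\le\eps r\qquad\text{and}\qquad e_x(4r)>\eps r\sqrt H.
\]
If $r$ and $r'\ge16r$ are both critical for $x$, then $\eps r'\ge e_x(r'/4)\ge e_x(4r)>\eps r\sqrt H$. Thus at most four critical scales lie in $[r,r\sqrt H]$. Each $x$ therefore has $O(L/\log H)=O(H^d)$ critical scales.

Put $\ell^*=\max\{t:e_x(t)\le\eps r\}$. This number depends only on $x$ and $r$, and it lies in $[\ell_x,4r]$. Let $J\in\{1,2,4,\dots,K\}$ be the least value for which $\ell^*-\ell_x\ge2r/J$ or $J=K$. Then
\[
\ell_x\in[\ell^*-4r/J,\ \ell^*].
\]
Let $W(J,K)$ be the weight of the pairs in Case~3 with given $J$ and $K$. We bound it from both ends.

First count by $y$. If $J=K$, use the first part of Claim~\ref{clm:y}. If $J<K$, then $e_x(\ell_x+2r/J)\le\eps r$, and we use the second part with $s=r/J$ and $\eta=\eps r$. In either case
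\[
W(J,K)=O\bigl((\eps J)^\kappa|X|\bigr).
\]
Next count by $x$. Applying Claim~\ref{clm:x} with $|I|=4r/J$ at each critical scale gives
\[
W(J,K)=O\bigl(H^dJ^{-1}(\eps/K)^\kappa|X|\bigr).
\]
Write $J=jH$ and $K=kH$. Since $d=2\kappa+1$, the two bounds combine to
\[
W(J,K)=O\bigl((\eps H)^\kappa|X|\bigr)\cdot\min\{j^\kappa,\ j^{-1}k^{-\kappa}\}.
\]
Here $j$ and $k$ run through geometric progressions of ratio two, and $k>1$. The terms with $j\ge1$ are at most $j^{-1}k^{-\kappa}$, and they sum to $O(1)$. For $j<1$, bound the minimum by a weighted geometric mean:
\[
\min\{j^\kappa,\ j^{-1}k^{-\kappa}\}\le(j^\kappa)^{3/4}(j^{-1}k^{-\kappa})^{1/4}=j^{(3\kappa-1)/4}\,k^{-\kappa/4}.
\]
As $\kappa\ge1/2$, these terms also sum to $O(1)$.

All three cases, and the discarded pairs, have weight $O((\eps H)^\kappa|X|)$. This proves the lemma, and with it Theorem~\ref{thm:steiner}.
\end{proof}

\end{document}
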